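\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\title{Perfect state transfer in cubelike and regular graphs:\\
exact speed limits and a polynomial-time criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\ge2$, the least valency of a cubelike graph with perfect state
transfer at time $\pi/2^k$ is $2^{2k-1}+2^k-1$. It is attained by graphs built
from hyperovals. The least dimension is $2k+1$, and the graphs of that dimension
form exactly two families, both given by bent functions. More generally, for
every possible transfer time we determine the least valency and the least order
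of a regular graph with that transfer time. We also decide perfect state
transfer in any abelian Cayley graph in deterministic time polynomial in the
length of the listed connection set. For cubelike graphs this answers a question
of Godsil.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A graph with adjacency matrix $A$ has
\emph{perfect state transfer} (PST) from $u$ to $v\ne u$ at time $\tau>0$ if
$|H(\tau)_{uv}|=1$, where $H(t)=\exp(itA)$. For
$C\subseteq\F_2^d\setminus\{0\}$, the \emph{cubelike graph} $X(C)$ is the Cayley
graph of $\F_2^d$ with connection set $C$. Its \emph{code} is the row space of
the matrix $M$ whose columns are the elements of $C$. Let $D$ be the greatest
common divisor of the weights of the code words.

\subsection*{Previous results}

Bernasconi, Godsil and Severini \cite{BGS} showed that $X(C)$ has PST at time
$\pi/2$ when the sum of $C$ is nonzero. The main theorem of Cheung and Godsil
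\cite{CG} says that $X(C)$ has PST if and only if
\begin{equation}\label{eq:CG}
 D\ \text{ divides }\ |\supp(w)\cap\supp(w')|
\end{equation}
for all code words $w,w'$, and that transfer then occurs at time $\pi/2D$. They
gave an example of valency $11$ on $32$ vertices with time $\pi/4$, and asked
whether faster transfer is possible.

\emph{Speed.} Chan \cite{Chan} constructed cubelike graphs with PST at time
$\pi/2^k$ for every $k$. Tan, Feng and Cao \cite{TFC} extended the
characterization to abelian Cayley graphs. They proved that the first transfer
time of a connected cubelike graph of dimension $d\ge2$ is $\pi/2^k$ with
$k\le\lfloor d/2\rfloor$, and used bent functions to attain this for odd $d$;
see also \cite[\S9.2.2]{LZ}. In terms of the valency $m$, the general
Mandelstam--Tamm bound \cite{MT} gives $m\ge N^2/4$ for transfer at time $\pi/N$.
Refinements of that variance bound for weighted paths appear in \cite{KKT}. To
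our knowledge, the least valency for a general transfer time had not been
determined, for cubelike graphs or for regular graphs.

\emph{Recognition.} The criteria of \cite{CG,TFC} involve all code words or all
characters, and the algorithm of Coutinho and Godsil \cite{CoG} is polynomial in
the number of vertices. These quantities can be exponential in $|C|$. Ward's
divisibility criterion \cite{Ward} leads to a test with $d^{O(\log|C|)}$
conditions. Godsil \cite[Problem~5]{Open} asks for a characterization that is
polynomial time in the size of the connection set.

\subsection*{New results}

For even $N\ge4$ define the strictly increasing function
\[
 \mu(N)=\begin{cases}
 N^2/2+N-1,&N\equiv0\pmod4,\\
 N^2/2+2N-2,&N\equiv2\pmod4.
 \end{cases}
\]
In a regular graph the first transfer time is always $\pi/N$ for an even integer
$N$ (Lemma~\ref{lem:time}). For $N=2$ the smallest example is $K_2$. Our first
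theorem settles all other $N$.

\begin{theorem}\label{thm:reg}
Let $N\ge4$ be even. If an $m$-regular graph on $n$ vertices has PST from $u$ to
$v$ for the first time at $\pi/N$, then
\[
 m\ge\mu(N)\qquad\text{and}\qquad n\ge2N^2 .
\]
For every even $N\ge4$, each bound is attained by a connected regular graph.
\end{theorem}

In particular, PST in a regular graph of valency $m\ge3$ takes time at least
$\pi/(\sqrt{2m+3}-1)$.

When $N$ is a power of two, cubelike graphs attain both bounds. A function
$f:\F_2^{2k}\to\F_2$ is \emph{bent} if
$\sum_w(-1)^{f(w)+a\cdot w}=\pm2^k$ for all $a$. A set of nonzero binary vectors
is \emph{$q$-divisible} if all weights in its code are multiples of $q$.

\begin{theorem}\label{thm:cube}
Let $k\ge2$ and $q=2^{k-1}$. Suppose that $X(C)$, with $C\subseteq\F_2^d$, has PST
at time $\pi/2^k$.
\begin{enumerate}
\item[(a)] $|C|\ge2^{2k-1}+2^k-1$. The examples with equality are, up to a linear
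change of coordinates, exactly those with
$C\cup\{0\}=(S\cup\{0\})\times\F_2$ for a $q$-divisible set $S$ of size
$q^2+q-1$. They all have $d\ge3k-1$, and a connected one with $d=3k-1$ exists for
every $k$.
\item[(b)] $d\ge2k+1$. The examples with equality are, up to a linear change of
coordinates, exactly
\[
 C=(f^{-1}(1)\times\F_2)\setminus\{0\}
 \qquad\text{and}\qquad
 C=\{(w,f(w)):w\in\F_2^{2k}\}\setminus\{0\}
\]
with $f$ bent.
\end{enumerate}
For every $d\ge3$, the least transfer time among connected cubelike graphs on
$2^d$ vertices is $\pi/2^{\lfloor(d-1)/2\rfloor}$.
\end{theorem}

The last statement improves the time bound of \cite{TFC} by a factor of two in
every even dimension $d\ge4$. The bent-function graphs in (b) have valency at
least $4^k-2^k-1$, so the graphs in (a) need asymptotically half their valency.
For $k=2$, part (b) gives the valencies $11,12,15,16,19,20$, consistent with the
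six graphs found by computer in \cite{CG}.

Our third theorem reduces \eqref{eq:CG} to polynomially many conditions.

\begin{theorem}\label{thm:alg}
Let $G=\Z_{n_1}\times\dots\times\Z_{n_d}$, with the $n_i$ given in binary, and let
$C=-C\subseteq G\setminus\{0\}$ be given as a list of $m\ge1$ elements. In
deterministic polynomial time one can decide whether the Cayley graph of $C$ has
PST and, if so, find the first transfer time and the target of $0$.

For $G=\F_2^d$ the algorithm computes $D$ and a set $\mathcal T$ of at most
$2m\log_2(4m)$ code words such that PST occurs if and only if \eqref{eq:CG} holds
for every row $w$ of $M$ and every $w'\in\mathcal T$.
\end{theorem}

\section{The lower bounds}\label{sec:lower}

Let $X$ be $m$-regular on $n$ vertices, and let $u\ne v$. Put $y=e_u+e_v$ and
$x=e_u-e_v$. The \emph{eigenvalue support} of a vector is the set of eigenvalues
on whose eigenspaces it has nonzero projection. Let $\Phi_+$ and $\Phi_-$ be the
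eigenvalue supports of $y$ and $x$.

PST at time $\tau$ means that $H(\tau)e_u=\gamma e_v$ with $|\gamma|=1$.
Multiplying by $\one^T$ gives $\gamma=e^{im\tau}$. Since $H(\tau)$ is symmetric and
unitary, also $H(\tau)e_v=\gamma e_u$. So PST is equivalent to
$H(\tau)y=e^{im\tau}y$ and $H(\tau)x=-e^{im\tau}x$. Hence, for real $N>0$, there is
PST from $u$ to $v$ at time $\pi/N$ if and only if
\begin{equation}\label{eq:pst}
 \Phi_+\subseteq m+2N\Z,\qquad \Phi_-\subseteq m+N+2N\Z .
\end{equation}

The following lemma uses standard arguments (compare \cite{God,TFC}).

\begin{lemma}\label{lem:time}
If there is PST from $u$ to $v$, then $\Phi_\pm\subseteq\Z$, and the first transfer
time is $\pi/N$, where $N=\gcd\{m-\lambda:\lambda\in\Phi_+\cup\Phi_-\}$. Moreover
$N$ is even.
\end{lemma}

\begin{proof}
The polynomials $g_\pm(t)=\prod_{\lambda\in\Phi_\pm}(t-\lambda)$ are the minimal
polynomials of the integer vectors $y,x$ under $A$. Their coefficients are
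rational algebraic integers, hence integers.

Let $\pi/K$ be any transfer time. By \eqref{eq:pst}, the integer
$\sum_{\lambda\in\Phi_-}(m-\lambda)$ is a positive integer multiple of $K$. So $K$
is rational, and therefore $\Phi_\pm\subseteq\Z$. The integers $(m-\lambda)/K$ are
even on $\Phi_+$ and odd on $\Phi_-$. Their gcd $N/K$ is thus odd, and dividing by
it preserves their parities. So \eqref{eq:pst} holds for $N$, and $N\ge K$.

If $N$ were odd, then modulo $2$ the polynomials $g_+$ and $g_-$ would be powers of
$t-m$ and $t-m-1$. These are coprime, yet both annihilate the nonzero vector
$x\equiv y\pmod 2$, which is impossible.
\end{proof}

For the rest of this section assume \eqref{eq:pst}, with $N\ge4$ even.

\subsection{Second moments and the number of vertices}

For a function $g$ of the eigenvalue $\lambda$, put
$\av{g}_+=\frac12y^Tg(A)y$ and $\av{g}_-=\frac12x^Tg(A)x$. These are expectations
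for probability measures on $\Phi_+$ and $\Phi_-$. The first gives mass at least
$(y^T\one)^2/2n=2/n$ to $\lambda=m$. Let
\[
 \varepsilon=A_{uv},\qquad p=(A^2)_{uv},\qquad r=m-\varepsilon-p .
\]
Thus $r$ counts the neighbours of $u$ that are neither equal nor adjacent to $v$.
We have $\av{\lambda}_\pm=\pm\varepsilon$ and $\av{\lambda^2}_\pm=m\pm p$. So the
variance of $\lambda$ is $r+2p$ on $\Phi_+$ and $r$ on $\Phi_-$.

Write
\[
 m+\varepsilon=Nh+s,\qquad h\text{ odd},\qquad \sigma:=|s|\le N .
\]
If $\sigma=N$ there are two choices, and we take the one with
$s(1-2\varepsilon)<0$. Put $b=\varepsilon-s$ and $\xi=\lambda+b$, so that $m+b=Nh$.
By \eqref{eq:pst},
\[
 \xi\in N+2N\Z\ \text{ on }\Phi_+,\qquad \xi\in2N\Z\ \text{ on }\Phi_- .
\]
Also $\av{\xi}_+=2\varepsilon-s$ and $\av{\xi}_-=-s$. We have $\xi^2\ge2N|\xi|$ on
$\Phi_-$ and $\xi^2\ge N^2$ on $\Phi_+$, and $\xi=Nh$ at $\lambda=m$. Therefore
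\begin{align}
 \alpha&:=\av{\xi^2}_--2N\sigma=r+\sigma^2-2N\sigma\ \ge\ 0,\label{eq:alpha}\\
 \beta&:=\av{\xi^2}_+-N^2=r+2p+(2\varepsilon-s)^2-N^2\ \ge\ \frac{2N^2(h^2-1)}{n}\ \ge\ 0.
 \label{eq:beta}
\end{align}
Adding, and using $r+p=Nh+s-2\varepsilon$, gives
\begin{equation}\label{eq:delta}
 \delta:=\alpha+\beta=N(2h-N)+2s(1-2\varepsilon)-2\sigma(N-\sigma).
\end{equation}
If $\sigma\le N-1$, the last two terms sum to at most $-2\sigma(N-1-\sigma)\le0$.
If $\sigma=N$, their sum is negative by our choice of $s$. Hence
\begin{equation}\label{eq:dbound}
 \delta\le N(2h-N),\quad\text{with equality only if }
 s=0\text{ or }s=(1-2\varepsilon)(N-1).
\end{equation}
Since $\delta\ge0$, we get $h\ge N/2\ge2$. Now \eqref{eq:beta} and
\eqref{eq:dbound} give
\begin{equation}\label{eq:pos}
 \delta\ge\beta>0,\qquad h>N/2 .
\end{equation}
As $h$ is odd and $N$ is even, $(h-N)^2\ge1$, that is, $h^2-1\ge N(2h-N)$. So
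\begin{equation}\label{eq:order}
 n\ \ge\ \frac{2N^2(h^2-1)}{\beta}\ \ge\ \frac{2N^2(h^2-1)}{N(2h-N)}\ \ge\ 2N^2 .
\end{equation}
This is the bound on $n$ in Theorem~\ref{thm:reg}.

\subsection{Third moments and the valency}

Let $j=1$ if $4\mid N$, and $j=2$ otherwise. Then $\mu(N)=N^2/2+jN-j$, the least
odd integer above $N/2$ is $N/2+j$, and $N/2\ge j+1$. Suppose for a contradiction
that $m\le\mu(N)-1$.

\emph{Step 1: the parameters.} We have $m\le3N^2/4$. Indeed,
$3N^2/4-\mu(N)+1$ equals $(N/2-1)^2+1$ if $j=1$, and $(N-2)(N-6)/4$ if $j=2$. By
\eqref{eq:alpha},
\[
 (N-\sigma)^2\ge N^2-r\ge N^2-m\ge N^2/4,
\]
so $\sigma\le N/2$. Hence $Nh\le m+1+N/2<N(N/2+j+1)$, and \eqref{eq:pos} forces
$h=N/2+j$. It follows that $b=Nh-m\ge j+1$. So $s<0$ and $b=\varepsilon+\sigma$.
Equation \eqref{eq:delta} becomes
\[
 \delta=2\sigma(j+2\varepsilon-1)-2(\sigma-j)(N-\sigma).
\]
If $\varepsilon=0$, then $\sigma\ge j+1$ and $\delta\le2\sigma-2(N-\sigma)\le0$,
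contrary to \eqref{eq:pos}. So $\varepsilon=1$ and $\sigma\ge j$. Since
$N-\sigma\ge j+1$,
\begin{equation}\label{eq:small}
 \delta\le2\sigma(j+1)-2(\sigma-j)(j+1)=2j(j+1).
\end{equation}

\emph{Step 2: a cubic inequality.} On $\Phi_+$ we have $\xi\le Nh$ and
$\xi^2-N^2\ge0$. Thus $\av{\xi(\xi^2-N^2)}_+\le Nh\beta$, that is,
\[
 \av{\xi^3}_+\le Nh\beta+N^2(\sigma+2).
\]
On $\Phi_-$ we have $\xi\ge b-m=2b-Nh$ and $\xi(\xi-2N)\ge0$. Also
$\av{\xi(\xi-2N)}_-=\alpha$, because $\av{\xi}_-=\sigma$. Thus
\[
 \av{\xi^3}_-\ge2N\av{\xi^2}_-+(2b-Nh)\alpha=4N^2\sigma+(2N+2b-Nh)\alpha .
\]
The vertices $u,v$ are adjacent. Counting walks of the forms $uwuv$ and $uvwv$
gives $(A^3)_{uv}\ge2m-1$, so
\[
 \av{\xi^3}_+-\av{\xi^3}_-=2\bigl((A+bI)^3\bigr)_{uv}\ge2(2m-1+3bp+3b^2).
\]
Combine these three inequalities and substitute $m=Nh-b$. The result is
\begin{equation}\label{eq:cubic}
 2(3b^2-2b-1)+6bp+2(N+b)\alpha\ \le\ Nh(\delta-4)-(3\sigma-2)N^2 .
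\end{equation}
The left side is positive, since $b\ge2$.

\emph{Step 3: the contradiction.} If $j=1$, then $\delta\le4$ by
\eqref{eq:small}, so the right side of \eqref{eq:cubic} is negative.

If $j=2$, then $N\ge6$, $\delta\le12$ and $Nh=N^2/2+2N$. The right side of
\eqref{eq:cubic} is at most $16N-3(\sigma-2)N^2$, which is negative when
$\sigma\ge3$. So $\sigma=2$, $b=3$ and $m=N^2/2+2N-3$. By \eqref{eq:alpha},
$r=4N-4+\alpha$, whence $p=N^2/2-2N-\alpha$. The left side of \eqref{eq:cubic} is
then
\[
 40+9N(N-4)+(2N-12)\alpha>16N .
\]
This contradiction proves that $m\ge\mu(N)$.

\section{Regular graphs attaining the bounds}\label{sec:constr}

It suffices to construct graphs of the stated valency or order with PST at time
$\pi/N$. Lemma~\ref{lem:time} and the lower bounds then exclude an earlier
transfer.

We use two elementary existence facts. A $t$-regular graph on $z$ vertices exists
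if $0\le t<z$ and $tz$ is even. A bipartite graph with parts of sizes $z_1,z_2$
and constant degrees $t_1,t_2$ on them exists if $z_1t_1=z_2t_2$ and $t_1\le z_2$:
join the $i$th vertex of the first part to $it_1,\dots,it_1+t_1-1$ modulo $z_2$.

For a graph $Y$, let $Y[K_2]$ be the graph with adjacency matrix
$(A_Y+I)\otimes J_2-I$, where $J_2$ is the $2\times2$ all-ones matrix.

\begin{lemma}\label{lem:double}
Let $Y$ be $\ell$-regular. Suppose that $\ell$, and every eigenvalue in the support
of $e_w$, is congruent to $q-1$ modulo $2q$. Then $Y[K_2]$ is $(2\ell+1)$-regular
and has PST between the two copies of $w$ at time $\pi/2q$.
\end{lemma}

\begin{proof}
Here $\Phi_-=\{-1\}$, and $\Phi_+$ consists of the numbers $2\theta+1$ with $\theta$
in the support of $e_w$. These numbers and $m=2\ell+1$ are congruent to $2q-1$
modulo $4q$. So \eqref{eq:pst} holds with $N=2q$.
\end{proof}

\subsection*{Least order for all $N$, and least valency for $4\mid N$}

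Let $N=2q$. Choose $(\ell,c,z)$ in one of two ways:
\begin{align*}
 \text{(i)}\quad&\ell=2q^2-q-1,& c&=q(q-1),& z&=q(2q+1);\\
 \text{(ii)}\quad&\ell=q^2+q-1,& c&=q,& z&=q\ell\qquad(q\text{ even}).
\end{align*}
In both cases $c\ge2$ is even, $\ell=c+q^2-1$, $\ell q^2=zc$, $z\ge q^2$, and
$z(q^2-1)$ is even.

Form $Y$ from a vertex $w$, a $(c-2)$-regular graph on a set $V_1$ of size $\ell$,
and a $(q^2-1)$-regular graph on a set $V_2$ of size $z$. Join $w$ to all of
$V_1$. Join $V_1$ to $V_2$ by a bipartite graph with degrees $q^2$ and $c$
respectively. Then $Y$ is connected and $\ell$-regular. The partition
$\{w\},V_1,V_2$ is equitable, with quotient matrix
\[
 \begin{pmatrix}0&\ell&0\\1&c-2&q^2\\0&c&q^2-1\end{pmatrix}.
\]
This matrix has row sums $\ell$, trace $\ell-2$ and determinant $\ell(1-q^2)$. Its
eigenvalues are therefore $\ell$ and $-1\pm q$, and these contain the eigenvalue
support of $e_w$. So Lemma~\ref{lem:double} applies. In case (i), $Y[K_2]$ has
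$2(1+\ell+z)=2N^2$ vertices. In case (ii), it has valency $N^2/2+N-1$.

\subsection*{Least valency for $N\equiv2\pmod4$}

Let $N\ge6$ and $m=N^2/2+2N-2$. Start with two copies of $K_{2N}$ joined by a
perfect matching. Let $U=\{u,v\}$ be one matching edge, and let $R$ be the set of
the other $4N-2$ vertices. Add three sets carrying regular graphs as follows.
\[
\begin{array}{c|c|c}
 \text{set}&\text{size}&\text{internal valency}\\\hline
 P&N^2/2-2&N-3\\
 R'&(2N-1)(N-2)/2&N^2/2-6\\
 P'&(N^2/2+N-1)(N-2)/2&N^2/2+N-4
\end{array}
\]
Each size is even and exceeds the corresponding valency. Add the following edges,
using the bipartite existence fact for the last two items.
\begin{itemize}
\item Join $u$ and $v$ to every vertex of $P$.
\item Join each vertex of $R'$ to both ends of $N+2$ of the $2N-1$ matching edges in
$R$, so that each of these edges is used $N^2/2-2$ times.
\item Join each vertex of $P'$ to $N+2$ vertices of $P$, so that each vertex of $P$
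is used $N^2/2+N-1$ times.
\end{itemize}
The resulting graph is connected and $m$-regular.

Consider the vectors that vanish outside $U\cup R$ and take opposite values at the
ends of each matching edge. They form an $A$-invariant space containing $x$, on
which $A$ acts as $A(K_{2N})-I$. Hence $\Phi_-\subseteq\{-2,\,2N-2\}$.

With $B=A+2I$ we have $By=3\one_U+\one_R+2\one_P$. The values of $B^2y$ on
$U,R,P,R',P'$ are respectively
\[
 9+(2N-1)+(N^2-4),\quad 3+(2N-1)+2,\quad 6+2(N-3)+4,\quad 2(N+2),\quad 2(N+2).
\]
So $(B^2-N^2I)y=(2N+4)\one$, and $\Phi_+\subseteq\{m,\,-2\pm N\}$. Since
$m+2=N(N/2+2)$ is an odd multiple of $N$, condition \eqref{eq:pst} holds. This
completes the proof of Theorem~\ref{thm:reg}.\qed

\section{Cubelike graphs: proof of Theorem~\ref{thm:cube}}

Put $N=2^k=2q$. The bounds $|C|\ge\mu(N)$ and $2^d\ge2N^2$ were proved in
Section~\ref{sec:lower}, whose notation we keep. By translation we may assume
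that $u=0$. Choose coordinates $\F_2^d=W\times\F_2$ with $v=(0,1)$.

The character $c\mapsto(-1)^{a\cdot c}$ is an eigenvector with eigenvalue
\[
 \lambda_a=\sum_{c\in C}(-1)^{a\cdot c}=m-2\wt(a^TM).
\]
The expectations $\av{\cdot}_+$ and $\av{\cdot}_-$ are the uniform averages over
the $a$ with $a\cdot v=0$ and with $a\cdot v=1$, respectively. The number $r$
counts the nontrivial cosets of $\{0,v\}$ that contain exactly one element of $C$.

\subsection*{Part (a): the equality case}

Let $m=N^2/2+N-1$. Then $h=N/2+1$ and $s=\varepsilon-1$. By \eqref{eq:order},
\[
 2^d\ge N^3/4+N^2>2^{3k-2},
\]
so $d\ge3k-1$.

If $\varepsilon=0$, then \eqref{eq:delta} gives $\delta=0$, contrary to
\eqref{eq:pos}. So $v\in C$, $s=0$, $b=1$ and $\delta=2N$. Hence $r=\alpha<2N$. When
$a\cdot v=1$, the pairs $\{c,c+v\}\subseteq C$ cancel in $\lambda_a$, so
$\xi=\lambda_a+1$ is a sum of $r$ signs. It is also a multiple of $2N$, so it is
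zero. Thus $r=\av{\xi^2}_-=0$.

It follows that $C\cup\{0\}=(S\cup\{0\})\times\F_2$ with
$S\subseteq W\setminus\{0\}$ and $|S|=q^2+q-1$. For $a\cdot v=0$, the number
$m-\lambda_a$ is four times the weight of the corresponding word in the code of
$S$. By \eqref{eq:pst}, $S$ is $q$-divisible.

Conversely, let $S$ be $q$-divisible of size $q^2+q-1$. As $q$ is even, every
eigenvalue of $X(S)$ is congruent to $q-1$ modulo $2q$. Since $X(C)=X(S)[K_2]$,
Lemma~\ref{lem:double} gives PST at time $\pi/2^k$.

\subsection*{Part (a): existence}

We take the classical two-weight set of a hyperoval (see \cite{CK}) and apply one
switching step, a known device for divisible codes (see \cite{HHKKW,Kurz}).

Let $L_1,\dots,L_{q+2}$ be the one-dimensional subspaces of $\F_q^3$ spanned by
$(0,1,0)$, $(0,0,1)$ and the vectors $(1,t,t^2)$ for $t\in\F_q$. Since $q$ is even,
they form a hyperoval: every two-dimensional subspace contains exactly $0$ or $2$
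of them. In the binary space $W=\F_q^3\times\F_2$ put
\[
 S=\bigl(L_1\times\{1\}\bigr)\ \cup\ \bigcup_{i=2}^{q+2}
   \bigl((L_i\setminus\{0\})\times\{0\}\bigr).
\]
Then $|S|=q+(q+1)(q-1)=q^2+q-1$. The set $S$ generates $W$, because $L_2,L_3,L_4$
span $\F_q^3$.

Every additive character of $\F_q^3$ has the form
$\chi(w)=(-1)^{\operatorname{Tr}(a\cdot w)}$. Its sum $\chi(L_i)$ over $L_i$ is $q$ if
$L_i\subseteq a^\perp$, and $0$ otherwise. The number of $i$ with
$L_i\subseteq a^\perp$ is $0$, $2$ or $q+2$, so it is even. Hence every eigenvalue
of $X(S)$ has the form
\[
 \pm\chi(L_1)+\sum_{i=2}^{q+2}\chi(L_i)-(q+1)\ \equiv\ q-1\pmod{2q}.
\]
By Lemma~\ref{lem:double}, the connected cubelike graph $X(S)[K_2]$ has PST at time
$\pi/2^k$. Its valency is $2q^2+2q-1=2^{2k-1}+2^k-1$, and its dimension is
$3(k-1)+2=3k-1$.

\subsection*{Part (b)}

Let $d=2k+1$, so that equality holds throughout \eqref{eq:order}. This has four
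consequences.
\begin{itemize}
\item $h=N\pm1$.
\item $\alpha=0$. By the derivation of \eqref{eq:alpha}, the values of $\xi$ on
$\Phi_-$ all lie in $\{0,2N\}$ or all lie in $\{0,-2N\}$.
\item Only $a=0$ contributes to $\beta$. So $\lambda_a+b=\pm N$ whenever $a\ne0$ and
$a\cdot v=0$.
\item By \eqref{eq:dbound}, $s=0$ or $s=(1-2\varepsilon)(N-1)$.
\end{itemize}

Suppose $s=0$. Then $r=0$ and $b=\varepsilon$. Let $\widetilde C=C\cup\{0\}$ if
$v\in C$, and $\widetilde C=C$ otherwise. Then $\widetilde C=Z\times\F_2$ for some
$Z\subseteq W$, and the character sums of $\widetilde C$ are the numbers
$\lambda_a+b$. So every nontrivial character sum of $Z$ is $\pm N/2$, and
$|Z|=Nh/2=(N^2\pm N)/2$. Since $|W|=N^2$, this says that the indicator function of
$Z$ is bent.

Suppose $s=(1-2\varepsilon)(N-1)$. By \eqref{eq:alpha}, $r=N^2-1$, so every
nontrivial coset of $\{0,v\}$ contains exactly one element of $C$. Let
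$\widetilde C=C$ if $v\in C$, and $\widetilde C=C\cup\{0\}$ otherwise. Then
$\widetilde C$ is the graph of a function $f:W\to\F_2$. For $a=(a',1)$,
\[
 \sum_{w\in W}(-1)^{f(w)+a'\cdot w}=\lambda_a+1-\varepsilon=\xi+(1-2\varepsilon)N .
\]
Since $\av{\xi}_-=-s$, we have $\xi\in\{0,-2(1-2\varepsilon)N\}$. So the sum is
$\pm N$, and $f$ is bent.

Conversely, let $f$ be bent. The character sums of the two sets are as follows.
\[
\begin{array}{c|c|c|c}
 &a=0&a\ne0,\ a\cdot v=0&a\cdot v=1\\\hline
 f^{-1}(1)\times\F_2&N^2\pm N&\pm N&0\\
 \text{graph of }f&N^2&0&\pm N
\end{array}
\]
Deleting $0$ from a set shifts all its character sums by the same amount. As
$2N\mid N^2$, condition \eqref{eq:pst} holds in both cases. This proves (b).

\subsection*{The least time in each dimension}

Let $\pi/N$ be the first transfer time of any cubelike graph of dimension $d\ge3$.
By Lemma~\ref{lem:time}, $N$ divides every $m-\lambda_a$. For $c\in C$ we have
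$\sum_a(m-\lambda_a)(-1)^{a\cdot c}=-2^d$, so $N$ is a power of two. By (b),
$N\le2^{\lfloor(d-1)/2\rfloor}$.

For $d=3,4$ the $d$-cube attains this bound. For $d=2k+1\ge5$ use (b) with the bent
function $w_1w_2+\dots+w_{2k-1}w_{2k}$. The graph is connected, since otherwise a
component would violate \eqref{eq:order}. For $d=2k+2$ take the complement of two
disjoint copies of that graph. It is connected and cubelike. Complementation
replaces $H(t)$ by $e^{-it}e^{itJ}H(-t)$, and $e^{itJ}=I$ at $t=\pi/2^k$, so PST is
preserved (as observed in \cite{CG}).\qed

\section{The algorithm: proof of Theorem~\ref{thm:alg}}

We encode the characters as short integer vectors and find a small spanning set
for them. The closure procedure is the one used to test equivalence of weighted
automata \cite{Tzeng}, carried out here modulo an integer.

\emph{The spectral criterion.} For a character $\chi$ of $G$ put
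$F(\chi)=m-\sum_{c\in C}\chi(c)$. Every eigenvalue lies in the support of $e_0$. By
Lemma~\ref{lem:time}, PST requires all $F(\chi)$ to be integers, and it then first
occurs at $\pi/N$ with $N=\gcd_\chi F(\chi)$. Pairing the equation
$H(\pi/N)e_0=e^{im\pi/N}e_v$ with each character shows that it is equivalent to
\begin{equation}\label{eq:char}
 \chi(v)=(-1)^{F(\chi)/N}\qquad\text{for all }\chi .
\end{equation}
By duality, such a $v$ exists if and only if the right side is multiplicative in
$\chi$. In that case $v\ne0$, because some $F(\chi)/N$ is odd. (This is the
criterion of \cite{TFC}.) Let $\psi_1,\dots,\psi_d$ be the standard generators of
the character group. When the eigenvalues are integers, PST therefore occurs if
and only if
\begin{equation}\label{eq:test}
 F(\psi_i\chi)-F(\psi_i)-F(\chi)\equiv0\pmod{2N}
\end{equation}
for all $i$ and all $\chi$.

\emph{Testing integrality.} The eigenvalues are all integers if and only if, for
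each $c\in C$, every generator of $\langle c\rangle$ lies in $C$
(\cite{BM}; see \cite[Theorem~3.3]{TFC}). An element of $C$ of order $o$ then has
$\varphi(o)\le m$, so $o\le2\varphi(o)^2\le2m^2$. We compute the orders and reject
if one exceeds $2m^2$. Otherwise we list the generators and check the condition
directly. Assume from now on that it holds.

\emph{Encoding the characters.} Choose $c_1,\dots,c_t\in C$, one generator for each
cyclic subgroup generated by an element of $C$. Let $o_j$ be the order of $c_j$,
and put
\[
 \Omega=\{(j,\zeta):1\le j\le t,\ \zeta^{o_j}=1\}.
\]
Roots of unity are stored by their exponents. Since $\sum_j\varphi(o_j)=m$, we have
$|\Omega|\le2m^2$. Let $z_\chi\in\Z^\Omega$ be the indicator vector of
$\{(j,\chi(c_j)):1\le j\le t\}$. These vectors have three properties.
\begin{enumerate}
\item $F(\chi)$ is a fixed integer linear form in $z_\chi$. The coefficient at
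$(j,\zeta)$ is $\varphi(o_j)-\sum_{e\in\Z_{o_j}^*}\zeta^e$. The sum is a Ramanujan
sum, so it is an integer, and it is computable in time polynomial in $o_j$.
\item $z_{\psi_i\chi}=P_iz_\chi$, where $P_i$ is the permutation matrix of
$(j,\zeta)\mapsto(j,\psi_i(c_j)\zeta)$.
\item The coordinates of $z_\chi$ with $j=1$ sum to $1$.
\end{enumerate}
Consequently, for each $i$, the left side of \eqref{eq:test} is a fixed integer
linear form in $z_\chi$.

\emph{The test set.} Some $\psi_i$ is nontrivial on $C$, so $0<F(\psi_i)\le2m$. Put
$K=2F(\psi_i)$ for one such $i$. Then $K\le4m$ and $2N\mid K$. For a set
$\mathcal T$ of characters, let $\Lambda(\mathcal T)$ be the subgroup of
$(\Z/K\Z)^\Omega$ generated by the $z_\chi$ with $\chi\in\mathcal T$.

Start with $\mathcal T$ consisting of the trivial character. While there are
$\chi\in\mathcal T$ and $i$ with $z_{\psi_i\chi}\notin\Lambda(\mathcal T)$, add
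$\psi_i\chi$ to $\mathcal T$. Each addition at least doubles
$|\Lambda(\mathcal T)|$, so $|\mathcal T|\le|\Omega|\log_2K$ throughout. Each
membership test is a system of linear congruences, which can be solved in
deterministic polynomial time by the Smith normal form \cite{KB}.

On termination, $\Lambda(\mathcal T)$ contains the vector of the trivial character
and is invariant under every $P_i$. So it contains $z_\chi$ for every character
$\chi$. By property 1 and $N\mid K$,
\[
 N=\gcd\bigl(\{K\}\cup\{F(\chi):\chi\in\mathcal T\}\bigr).
\]
The left side of \eqref{eq:test} is linear in $z_\chi$, and $2N\mid K$. Hence
\eqref{eq:test} holds for all $\chi$ if and only if it holds for all
$\chi\in\mathcal T$. We check these $d|\mathcal T|$ congruences. If they hold, the
first transfer time is $\pi/N$. By \eqref{eq:char}, the $i$th coordinate of the
target is $0$ or $n_i/2$ according as $F(\psi_i)/N$ is even or odd.

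Finally, let $G=\F_2^d$. Then $|\Omega|=2m$. Each character gives a code word, the
$\psi_i$ give the rows of $M$, and $F=2\wt$, so $N=2D$. Since
\[
 \wt(w+w')-\wt(w)-\wt(w')=-2|\supp(w)\cap\supp(w')|,
\]
condition \eqref{eq:test} is exactly \eqref{eq:CG}.\qed

\end{document}
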